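\documentclass[reqno,twoside]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The metric approximation property for $BV$ and $BD$]{The metric approximation property for functions of bounded variation and of bounded deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $BV(\Om)$ and $BD(\Om)$, with their usual norms, have the metric approximation property when $\Om$ is $\R^n$ or a bounded Lipschitz domain. The result holds for the space $BV^{\A}(\Om)$ of every complex-elliptic operator $\A$, of any order, and for normal currents in $\R^n$.
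\end{abstract}
\maketitle

\section{Introduction}

Variational problems with linear growth are posed in spaces where some combination of derivatives is a finite measure. This combination is the gradient for $BV(\Om)$ \cite{AFP}, the symmetric gradient $Eu$ for the space $BD(\Om)$ of plasticity \cite{T}, and the boundary operator for normal currents \cite{FF}. The first two examples and their higher order analogues belong to the family $BV^\A(\Om)$, where $\A$ is a complex-elliptic operator \cite{BDG,GR}. None of these spaces is separable, and mollification fails to converge in norm as soon as a singular part is present. It is therefore not clear that their identity can be approximated by linear operators of finite rank.

A Banach space $X$ has the {\it bounded approximation property} if there is a constant $\Lambda$ such that, given $x_1,\ldots,x_m\in X$ and $\e>0$, some finite rank operator $S:X\to X$ satisfies
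$$\|S\|\leq \Lambda,\qquad \|Sx_i-x_i\|\leq\e\quad\text{for all }i.$$
It has the {\it metric approximation property} if one can take $\Lambda=1$. The second property is strictly stronger than the first \cite{FJ}. Grothendieck \cite{G} showed that they coincide for separable dual spaces, but his theorem does not apply here. Natural nonseparable spaces may fail both, as does the space of bounded operators on $\ell^2$ \cite{Sz}. We refer to \cite{Ca} for a survey.

\medskip

Spaces of measures have the metric approximation property. The space $BV$ cannot inherit it through a projection: by a theorem of Pe\l czy\'nski and Wojciechowski \cite{PW}, for $n\geq2$ it is not isomorphic to a complemented subspace of a Banach lattice. The closest result to ours is due to Alberti, Cs\"ornyei, Pe\l czy\'nski and Preiss \cite{ACPP}, who proved that $BV(\R^n)$ has the bounded approximation property. Their theorem leaves two questions which, to our knowledge, have remained open. Does $BV$ have the metric approximation property? Do $BD$, the higher order spaces and the normal currents have an approximation property at all?

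We answer both positively. Theorem \ref{thm:BVA} gives the metric approximation property of $BV^\A(\Om)$ for every complex-elliptic operator, on $\R^n$ and on bounded Lipschitz domains. Theorem \ref{thm:N} gives it for normal currents in $\R^n$.

\medskip

Let us explain informally where the difficulty lies, for $BD$ in dimension $n=2$. Let $\lambda$ dominate the singular strains of the functions to be approximated, and let $\mu=Eu$ be an arbitrary strain. A natural attempt is to mollify $\mu$ and then restore its singular part:
\begin{equation}\label{eq:naive}
\mu\longmapsto \kappa*\mu+\big(T\mu-\kappa*T\mu\big).
\end{equation}
Here $T$ averages locally the part of $\mu$ that is absolutely continuous with respect to $\lambda$. The term in brackets is almost a strain if $T$ averages over lengths much {\it larger} than the width of the kernel $\kappa$, and one obtains operators of norm at most about $3$. To reach the constant $1$, the term $\kappa*T\mu$ should cancel the corresponding part of $\kappa*\mu$. This asks $T$ to average over lengths much {\it smaller} than the width of $\kappa$.

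The conflict disappears if $\lambda$ is the length measure on $\{x_2=0\}$ and the kernel is elongated, say $\kappa(x)=g(x_1)\rho_\delta(x_2)$ with $\delta$ small. For $a\in\R^2$, the field
$$w(x)=a\,g(x_1)\Big(\mathbf 1_{\{x_2>0\}}-\int_{-\infty}^{x_2}\rho_\delta\Big)$$
satisfies $Ew=(a\odot e_2)(g\lambda-\kappa)$ up to an error of mass $O(\delta)$, where $\odot$ is the symmetric tensor product. So the image under $\kappa$ of a single point mass can be exchanged, within the class of strains, for a piece of $\lambda$ of the same mass. We carry out this exchange in small balls where a general $\lambda$ is close to a measure of one variable, and use it in place of the bracket in \eqref{eq:naive}.

Several ingredients come from earlier work. Adapting the operator locally to the derivatives of the given functions goes back to \cite{ACPP}. Iterated blow-ups were used in $BD$ by Rindler \cite{R}, and by De Philippis and Rindler \cite{DPR} to produce one-directional tangents. Plane wave rigidity for complex-elliptic operators is the subject of a recent preprint of Arroyo-Rabasa \cite{AR}. We give a short proof of the version that we need. Commutators are estimated with the representation formula of Smith \cite{Sm}.

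\medskip

Section \ref{sec:not} fixes the notation. In Section \ref{sec:abs} we prove a criterion for a space of vector measures to have the metric approximation property. It is applied to $BV^\A(\Om)$ in Section \ref{sec:BVA}, and to normal currents in Section \ref{sec:N}.

\section{Notation}\label{sec:not}

\subsection{Vectors and kernels}

The letter $W$ denotes a finite dimensional real space with an arbitrary norm $|\cdot|$. An auxiliary scalar product on $W$ is used only to define orthogonal projections. Open balls of $\R^n$ are written $B_r(x)$, with $B_r:=B_r(0)$ and $B:=B_1$. A function or a measure is {\it invariant under} a subspace of $\R^n$ if translations by vectors of that subspace leave it unchanged.

A {\it kernel} on a Euclidean space is a nonnegative function of class $\C_c^\infty$ with integral one. On the space $\{0\}$, the Lebesgue measure is the unit mass and the only kernel is $1$. For $\phi$ defined on $\R^n$ we put $\phi_\varrho:=\varrho^{-n}\phi(\cdot/\varrho)$. A subset of $\C_c^\infty(B)$ is {\it bounded} if its elements are supported in a common compact subset of $B$ and their derivatives of each order are uniformly bounded.

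\subsection{Measures}

For $\Om\subset\R^n$ open, $\M(\Om;W)$ is the space of finite $W$-valued Radon measures, normed by $\|\mu\|:=|\mu|(\Om)$. We regard $L^1(\Om;W)$ as a subspace of it. Functions and measures are extended by zero before being convolved. The Lebesgue decomposition with respect to $\LL^n$ is written $\mu=\mu^{ac}+\mu^s$. If $\lambda\geq0$ is a Radon measure, $\mu_\lambda=\frac{d\mu}{d\lambda}\lambda$ is the part of $\mu$ that is absolutely continuous with respect to $\lambda$.

We set $\mu^{x,r}(D):=\mu(x+rD)$. For a subspace $X$ of $\M(\Om;W)$, the space
$$X^{x,r}:=\{\mu^{x,r}:\mu\in X\}$$
is an isometric copy of $X$.

\subsection{Tangent measures}

A nonzero Radon measure $\tau$ on $\R^n$ belongs to $\Tan(\lambda,x)$ if $c_j\lambda^{x,r_j}\to\tau$ locally weakly* for some $c_j>0$ and $r_j\to0$. By \cite[Theorems 2.5 and 2.12]{P} (see also \cite[Theorem 14.16]{M}), for $\lambda$-a.e.\ $x$ the set $\Tan(\lambda,x)$ is nonempty, and
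\begin{equation}\label{eq:tan}
\tau^{y,r}\in\Tan(\lambda,x),\qquad \Tan(\tau,y)\subset\Tan(\lambda,x)
\end{equation}
for all $\tau\in\Tan(\lambda,x)$, $y\in\supp\tau$ and $r>0$.

Given a Radon measure $\mu$, the Besicovitch differentiation theorem shows that
\begin{equation}\label{eq:bes}
|\mu-P\lambda|(B_r(x))=o\big(\lambda(B_r(x))\big)\quad\text{as }r\to0
\end{equation}
for $\lambda$-a.e.\ $x$, with $P=\frac{d\mu}{d\lambda}(x)$. If \eqref{eq:bes} holds and $c_j\lambda^{x,r_j}$ converges, then
\begin{equation}\label{eq:bes2}
\big|c_j\mu^{x,r_j}-Pc_j\lambda^{x,r_j}\big|(B_R)\to0\quad\text{for every }R>0.
\end{equation}

\subsection{Functions of bounded $\A$-variation}

Let $\A=\sum_{|\alpha|=k}A_\alpha\partial^\alpha$, where $k\geq1$ and the $A_\alpha:V\to F$ are linear maps between nonzero finite dimensional real spaces. The operator $\A$ is {\it complex-elliptic} if $\A(\xi):=\sum\xi^\alpha A_\alpha$ is injective on $V+iV$ for every $\xi\in\CC^n\setminus\{0\}$. Examples are $D^k$, the symmetric gradient, and its trace-free part when $n\geq3$.

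The space $BV^\A(\Om)$ consists of all $u\in W^{k-1,1}(\Om;V)$ with $\A u\in\M(\Om;F)$. We view
$$Ju:=(u,Du,\ldots,D^{k-1}u,\A u)$$
as a measure with values in a product space $W$, and we put $\|u\|:=\|Ju\|$. Any norm on $W$ is allowed. The sum of the norms of the factors gives the usual norms, such as $\|u\|_{L^1}+|Du|(\Om)$ on $BV(\Om)$ and $\|u\|_{L^1}+|Eu|(\Om)$ on $BD(\Om)$.

\section{Finite rank operators on spaces of measures}\label{sec:abs}

Throughout this section, $X$ is a closed subspace of $\M(\Om;W)$, and $C$ denotes constants depending only on $n$ and $\dim W$. We first describe the values that elements of $X$ can take along a given measure.

\begin{lem}\label{lem:bundle}
Let $\lambda\geq0$ be a finite Radon measure on $\Om$. There are subspaces $W_\lambda(x)\subset W$, whose orthogonal projections $\pi(x)$ are Borel functions of $x$, such that:
\begin{itemize}
\item[(i)] for every $\mu\in X$, one has $\frac{d\mu}{d\lambda}(x)\in W_\lambda(x)$ for $\lambda$-a.e.\ $x$;
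\item[(ii)] for $\lambda$-a.e.\ $x$ and every $P\in W_\lambda(x)$, some $\mu\in X$ satisfies \eqref{eq:bes}.
\end{itemize}
\end{lem}

\begin{proof}
To a countable family in $X$, associate the pointwise span of Borel representatives of its densities, and integrate the dimension of this span against $\lambda$. The supremum of these integrals is finite, and it is attained by the union of a maximizing sequence of families. Let $W_\lambda(x)$ be the span given by that union. Adding one more measure cannot increase the integral, which proves (i). Property (ii) holds by linearity at each point where all members of the family satisfy \eqref{eq:bes} with their own densities. The Gram--Schmidt procedure shows that $\pi$ is Borel.
\end{proof}

Let $P\in W$, and let $N$ be a subspace of $\R^n$. We call $(P,N)$ a {\it wave pair} if, for every $x\in\Om$ and every $h\in\C^\infty(\R^n)$ invariant under $N^\perp$,
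$$\lim_{r\to0}\ \inf_{\mu\in X^{x,r}}|\mu-Ph|(B)=0.$$
We shall work under the following three hypotheses.

\begin{itemize}
\item[(H1)] {\it Smoothing.} There are bounded operators $R_q$ on $\M(\Om;W)$ and bounded finite rank operators $M_q$ on $X$ such that, as $q\to\infty$,
$$\limsup\|R_q\|\leq1,\qquad \|M_q-R_q|_X\|\to0,$$
and $\|R_qh-h\|\to0$ for every $h\in L^1(\Om;W)$.

\item[(H2)] {\it Localization.} For every $\e>0$ and every bounded set $\Psi\subset\C_c^\infty(B)$, there is $t>0$ with the following property. If $\psi\in\Psi$, if $\kappa$ is a kernel supported in $B_t$, and if $B_r(x)\subset\Om$ with $r\leq1$, then some linear map $L:X^{x,r}\to X^{x,r}$ satisfies
$$\|L\mu-\psi(\mu-\kappa*\mu)\|\leq\e|\mu|(B)\quad\text{for all }\mu\in X^{x,r}.$$

\item[(H3)] {\it Flat blow-ups.} Let $\lambda\geq0$ be finite and singular with respect to $\LL^n$. For $\lambda$-a.e.\ $x$ with $W_\lambda(x)\neq\{0\}$, there are a subspace $N$ and a measure $\tau\in\Tan(\lambda,x)$, invariant under $N^\perp$, such that $(P,N)$ is a wave pair for all $P\in W_\lambda(x)$.
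\end{itemize}

The next lemma performs, in one ball, the exchange described in the introduction.

\begin{lem}\label{lem:local}
Assume {\rm (H2)} and {\rm (H3)}. Let $\mu_1,\ldots,\mu_m\in X$, $\lambda:=\sum_i|\mu_i^s|$ and $\e\in(0,1)$. Then $\lambda$-a.e.\ $x$ is the center of arbitrarily small balls $U\subset\subset\Om$, with $\lambda(\partial U)=0$, for which there exist
\begin{itemize}
\item $\chi\in\C_c^\infty(U;[0,1])$ and a Borel set $G\subset\{\chi=1\}$,
\item a kernel $\kappa$ with $\supp\chi+\supp\kappa\subset U$,
\item bounded linear maps $L,Z:X\to X$ and $T:X\to\M(U;W)$, with $Z$ of finite rank,
\end{itemize}
such that, for all $\mu\in X$ and all $i$,
\begin{align}
\|L\mu-\chi\mu+\kappa*(\chi\mu)\|&\leq C\e|\mu|(U),\label{eq:L}\\
\|Z\mu-T\mu+\kappa*(\mu_\lambda\res G)\|&\leq C\e|\mu|(U),\label{eq:Z}\\
\|T\mu\|&\leq(1+C\e)|\mu_\lambda|(G),\label{eq:T}\\
|\mu_i-T\mu_i|(U)+|\mu_i-(\mu_i)_\lambda\res G|(U)&\leq C\e\lambda(U).\label{eq:fix}
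\end{align}
\end{lem}

\begin{proof}
{\bf Step 1.} We begin with the choice of the blow-up and of the kernel. The densities $f_i:=d\mu_i/d\lambda$ satisfy $\sum_i|f_i|=1$ $\lambda$-a.e., so $W_\lambda\neq\{0\}$ $\lambda$-a.e. Fix a $\lambda$-Lebesgue point $x$ of $\pi$ at which \eqref{eq:tan}, Lemma \ref{lem:bundle}(ii) and (H3) apply. We also require that $f_i(x)\in W_\lambda(x)$, that $|f_i(x)|\leq1$, and that $\mu_i$ satisfies \eqref{eq:bes} with $P=f_i(x)$, for every $i$. Only a $\lambda$-negligible set is excluded.

Let $N$ and $\tau$ be given by (H3). Thanks to \eqref{eq:tan}, we may translate, dilate and normalize $\tau$ so that $\tau(B)=1$ and $\tau(\partial B)=0$. Take
$$\lambda_j:=c_j\lambda^{x,r_j}\to\tau,\qquad X_j:=X^{x,r_j}.$$
A slight change of the radii ensures that $\lambda(\partial B_{r_j}(x))=0$. We will show that $U=B_{r_j}(x)$ is suitable for all large $j$. The statement is invariant under rescaling, so we work in $X_j$ and in the ball $B$.

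Write $z=(z',z'')\in N^\perp\times N$. Then $\tau$ is the product of the Lebesgue measure of $N^\perp$ and a Radon measure $\tau''$ on $N$. If $\rho$ is a kernel on $\R^n$, we denote by $\rho''$ its marginal on $N$. We make the following choices, in this order and independently of $j$.
\begin{itemize}
\item Take $\eta\in(0,1/3)$ with $\tau(B\setminus B_{1-3\eta})<\e$, and $\chi\in\C_c^\infty(B_{1-\eta};[0,1])$ equal to $1$ on $B_{1-2\eta}$.
\item Take $t\in(0,\eta/2)$ as in (H2) for $\Psi=\{\chi\}$, with $t\,{\rm Lip}(\chi)\leq\e$.
\item Take a kernel $g$ on $N^\perp$ supported in $\{|z'|<t/2\}$, and $\zeta\in\C_c^\infty(N)$ supported in $\{|z''|<t/2\}$ and equal to $1$ for $|z''|\leq t/4$. The functions
$$\psi_y(z):=g(z'-y')\zeta(z''-y''),\qquad y\in B_{1-2\eta},$$
are supported in $B_{1-\eta}$ and form a bounded subset of $\C_c^\infty(B)$.
\item Take a kernel $\rho$ supported in $B_{t/8}$, with support so small that (H2) applies to this subset. Set
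$$\kappa(z):=g(z')\rho''(z'').$$
\item Take $\delta\in(0,t/8)$ such that translations of length at most $\delta$ change each of $g$, $\rho''$ and $\kappa$ by at most $\e$ in $L^1$.
\end{itemize}
Since $\kappa$ is supported in $B_t$, (H2) provides a map $L$ associated with $\chi$ and $\kappa$. It satisfies \eqref{eq:L}, because
$$\|\chi(\kappa*\mu)-\kappa*(\chi\mu)\|\leq t\,{\rm Lip}(\chi)|\mu|(B).$$

\medskip

{\bf Step 2.} We now split $\tau$ into thin pieces parallel to $N^\perp$. Partition $N^\perp$ and $N$ by grids of half-open cubes of diameter less than $\delta/2$, the cubes of $N$ having $\tau''$-negligible boundaries. Let $Q_a=Q_a'\times Q_a''$ be the finitely many products that lie in $B_{1-2\eta}$ and have positive $\tau$-measure. Then $\tau(\partial Q_a)=0$, and the $Q_a$ cover $\tau$-almost all of $B_{1-3\eta}$. Hence
\begin{equation}\label{eq:cover}
1-\e\leq\sum_a\tau(Q_a)\leq1.
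\end{equation}

Pick $y_a\in Q_a$, and a smooth function $\theta_a\geq0$ on $N$, supported in the interior of $Q_a''$, such that
$$\int\theta_a\,d\tau''=1,\qquad \int\Big|\theta_a-\frac{\mathbf 1_{Q_a''}}{\tau''(Q_a'')}\Big|\,d\tau''\leq\e.$$
Put $g_a(z):=g(z'-y_a')$ and $\varphi_a(z):=g_a(z)\theta_a(z'')$. Then $\varphi_a\in\C_c^\infty(B)$ and $\int\varphi_a\,d\tau=1$.

By the choice of $\delta$ and $\theta_a$, the function $\tau(Q_a)\varphi_a$ is within $2\e\tau(Q_a)$, in $L^1(\tau)$, of $(g*\mathbf 1_{Q_a'})(z')\mathbf 1_{Q_a''}(z'')$. The sum of the latter functions is
$$z\longmapsto\int_{N^\perp}g(e)\mathbf 1_{\bigcup_aQ_a}(z-e)\,de.$$
It takes values in $[0,1]$, and it equals $1$ $\tau$-a.e.\ in $B_{1-3\eta}$ since $t/2+\delta<\eta$. Consequently,
\begin{equation}\label{eq:stoch}
\int_B\Big|1-\sum_a\tau(Q_a)\varphi_a\Big|\,d\tau\leq3\e.
\end{equation}

\medskip

{\bf Step 3.} We claim that, for every $a$ and every unit vector $P\in W_\lambda(x)$,
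\begin{equation}\label{eq:exchange}
\limsup_{j\to\infty}\dist\Big(P\big(\varphi_a\lambda_j-\kappa(\cdot-y_a)\big),X_j\Big)\leq C\e.
\end{equation}

{\bf Step 3a.} We first replace $\varphi_a\lambda_j$ by a smooth function. Choose a kernel $\omega$ with support so small that (H2) applies to $\Psi=\{\varphi_a\}$, and that
$$h:=\theta_a\cdot(\omega''*\tau'')\quad\text{satisfies}\quad\Big|\int_Nh-1\Big|\leq\e.$$
We also regard $h$ as a function on $\R^n$, invariant under $N^\perp$. Lemma \ref{lem:bundle}(ii) and \eqref{eq:bes2} give $\sigma_j\in X_j$ with $|\sigma_j-P\lambda_j|(B_R)\to0$ for all $R$. In particular $|\sigma_j|(B)\to1$, and
$$\varphi_a(\omega*\sigma_j)\to P\varphi_a(\omega*\tau)=Pg_ah\quad\text{in }L^1.$$
Applying (H2) to $\varphi_a$, $\omega$ and $\sigma_j$, we obtain
\begin{equation}\label{eq:3a}
\limsup_{j\to\infty}\dist\big(P(\varphi_a\lambda_j-g_ah),X_j\big)\leq\e.
\end{equation}

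{\bf Step 3b.} We next spread $h$ in the directions of $N$. As $(P,N)$ is a wave pair, there are $\tilde\sigma_j\in X_j$ with $|\tilde\sigma_j-Ph|(B)\to0$. Both $h$ and $\rho''*h$ vanish where $|z''-y_a''|\geq t/4$, so that
$$\psi_{y_a}(\tilde\sigma_j-\rho*\tilde\sigma_j)\to Pg_a(h-\rho''*h)\quad\text{in norm}.$$
We have $\int_Bh\,dz\leq2^{n+1}$, however concentrated $h$ may be. The choice of $\rho$ therefore yields
\begin{equation}\label{eq:3b}
\limsup_{j\to\infty}\dist\big(Pg_a(h-\rho''*h),X_j\big)\leq2^{n+1}\e.
\end{equation}
Finally, $h\geq0$ is supported within distance $\delta$ of $y_a''$, whence
$$\|g_a(\rho''*h)-\kappa(\cdot-y_a)\|_{L^1}\leq\e\int_Nh+\Big|\int_Nh-1\Big|\leq3\e.$$
Together with \eqref{eq:3a} and \eqref{eq:3b}, this proves \eqref{eq:exchange}.

\medskip

{\bf Step 4.} It remains to define $T$ and $Z$. Apply \eqref{eq:exchange} to the vectors of an Auerbach basis of $W_\lambda(x)$. For large $j$, we get linear maps $Y_a:W_\lambda(x)\to X_j$ with
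\begin{equation}\label{eq:Y}
\big\|Y_aP-P\big(\varphi_a\lambda_j-\kappa(\cdot-y_a)\big)\big\|\leq C\e|P|.
\end{equation}
Let
$$G:=\Big\{y\in\bigcup_aQ_a:\ \|\pi(x+r_jy)-\pi(x)\|\leq\e\Big\},$$
the operator norm being that of $(W,|\cdot|)$. Then $\chi=1$ on $G$. Since $x$ is a Lebesgue point of $\pi$, we have $\lambda_j(G\cap Q_a)\to\tau(Q_a)$. For $\mu\in X_j$, define
$$P_a(\mu):=\pi(x)\,\mu_{\lambda_j}(G\cap Q_a),\qquad T\mu:=\sum_aP_a(\mu)\varphi_a\lambda_j,\qquad Z\mu:=\sum_aY_aP_a(\mu).$$
By Lemma \ref{lem:bundle}(i), the density of $\mu$ is fixed by $\pi(x+r_jy)$ at $\lambda_j$-a.e.\ $y$. Thus
\begin{equation}\label{eq:Pa}
|P_a(\mu)-\mu_{\lambda_j}(G\cap Q_a)|\leq\e|\mu_{\lambda_j}|(G\cap Q_a).
\end{equation}
Since $\int\varphi_a\,d\lambda_j\to1$, this gives \eqref{eq:T} for large $j$. By \eqref{eq:Pa} and the choice of $\delta$,
$$\Big\|\sum_aP_a(\mu)\kappa(\cdot-y_a)-\kappa*(\mu_{\lambda_j}\res G)\Big\|\leq2\e|\mu|(B),$$
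and \eqref{eq:Z} follows from \eqref{eq:Y}.

To check \eqref{eq:fix}, let $\nu_j:=c_j\mu_i^{x,r_j}$. By \eqref{eq:bes2}, $|\nu_j-f_i(x)\lambda_j|(B)\to0$, and the same holds with $(\nu_j)_{\lambda_j}$ in place of $\nu_j$. Hence $P_a(\nu_j)\to\tau(Q_a)f_i(x)$. Using \eqref{eq:stoch} and \eqref{eq:cover}, we find
$$\limsup_{j\to\infty}|\nu_j-T\nu_j|(B)\leq3\e,\qquad \limsup_{j\to\infty}|\nu_j-(\nu_j)_{\lambda_j}\res G|(B)\leq\e.$$
As $c_j\lambda(U)=\lambda_j(B)\to1$, inequality \eqref{eq:fix} holds for large $j$.
\end{proof}

The errors in \eqref{eq:L} and \eqref{eq:Z} involve only the mass of $\mu$ in $U$. They can therefore be summed over any number of disjoint balls.

\begin{thm}\label{thm:abs}
Every closed subspace $X$ of $\M(\Om;W)$ satisfying {\rm (H1)}, {\rm (H2)} and {\rm (H3)} has the metric approximation property.
\end{thm}

\begin{proof}
{\bf Step 1.} We construct the operator. Let $\mu_1,\ldots,\mu_m\in X$ with $\sum_i\|\mu_i\|\leq1$, let $\lambda:=\sum_i|\mu_i^s|$, and let $\e\in(0,1)$. The Vitali--Besicovitch covering theorem \cite[Theorem 2.19]{AFP} gives finitely many disjoint balls $U_l$ as in Lemma \ref{lem:local}, none if $\lambda=0$, such that
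$$\lambda(D)\leq\e,\qquad\text{where }D:=\Om\setminus\bigcup_lU_l.$$
We attach the index $l$ to the objects associated with $U_l$, put $\chi:=\sum_l\chi_l$, and define
$$S:=M_q\Big({\rm Id}-\sum_lL_l\Big)+\sum_lZ_l.$$
This is a bounded finite rank operator on $X$.

By \eqref{eq:L}, the measure $\mu-\sum_lL_l\mu$ is within $C\e\|\mu\|$ of
$$(1-\chi)\mu+\sum_l\kappa_l*(\chi_l\mu).$$
When $\mu$ ranges over the unit ball of $X$, the last sum stays in a compact subset of $L^1(\Om;W)$, by the Arzel\`a--Ascoli theorem. On that subset, $R_q$ converges uniformly to the identity. Using (H1) and \eqref{eq:Z}, we deduce that for all large $q$ we have $\|R_q\|\leq1+\e$ and, for every $\mu\in X$,
\begin{equation}\label{eq:S}
\Big\|S\mu-R_q\big((1-\chi)\mu\big)-\sum_l\kappa_l*(\chi_l\mu-\mu_\lambda\res G_l)-\sum_lT_l\mu\Big\|\leq C\e\|\mu\|.
\end{equation}

\medskip

{\bf Step 2.} We estimate the norm of $S$. Since $\chi_l=1$ on $G_l$, and since $\mu_\lambda$ and $\mu-\mu_\lambda$ are mutually singular,
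$$\|\chi_l\mu-\mu_\lambda\res G_l\|=\int\chi_l\,d|\mu|-|\mu_\lambda|(G_l).$$
The negative term compensates the mass of $T_l\mu$, which is bounded by \eqref{eq:T}. Hence \eqref{eq:S} gives
$$\|S\mu\|\leq\int(1-\chi)\,d|\mu|+\sum_l\int\chi_l\,d|\mu|+C\e\|\mu\|=(1+C\e)\|\mu\|.$$

\medskip

{\bf Step 3.} We evaluate $S$ at $\mu_i$. In $U_l$, the measures $(1-\chi_l)\mu_i$ and $\chi_l\mu_i-(\mu_i)_\lambda\res G_l$ are the products of $\mu_i-(\mu_i)_\lambda\res G_l$ with $1-\chi_l$ and $\chi_l$. By \eqref{eq:fix}, both have mass at most $C\e\lambda(U_l)$ there. Recall that $\lambda(\Om)\leq1$ and $\lambda(D)\leq\e$. Up to errors of norm $C\e$, the measure $(1-\chi)\mu_i$ thus equals $\mu_i^{ac}\res D$, the first sum in \eqref{eq:S} vanishes, and the second one equals $\mu_i\res(\Om\setminus D)$.

Since $R_q(\mu_i^{ac}\res D)\to\mu_i^{ac}\res D$, we conclude that $\|S\mu_i-\mu_i\|\leq C\e$ for large $q$. Dividing $S$ by $\max\{1,\|S\|\}$ produces a finite rank contraction satisfying an estimate of the same form. As $\e$ is arbitrary, the theorem follows.
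\end{proof}

\section{Functions of bounded $\A$-variation}\label{sec:BVA}

In this section $\A$ is complex-elliptic, and we verify the three hypotheses for
$$X:=\{Ju:u\in BV^\A(\Om)\}.$$
The substitution $v(y)=r^{n-k}u(x+ry)$ shows that $X^{x,r}$ consists of the measures
$$J_rv:=(r^kv,r^{k-1}Dv,\ldots,rD^{k-1}v,\A v),\qquad v\in BV^\A\big((\Om-x)/r\big).$$

Both (H1) and (H2) rest on the following form of Smith's formula \cite{Sm}. It recovers $u$, up to a smooth term, by integrating $\A u$ along an open cone of directions. We recall the proof for completeness.

\begin{lem}\label{lem:smith}
Let $\Gamma\subset\R^n$ be a nonempty open convex cone, let $s>0$, and set $\Gamma_s:=\overline{\Gamma\cap B_s}$. There exist a scalar function $\phi\in\C_c^\infty(\R^n)$ and $K\in W^{k-1,1}(\R^n;{\rm Hom}(F,V))$, both supported in $\Gamma_s$, such that for every open set $\Om$ and every $u\in BV^\A(\Om)$,
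$$u=\phi*u+K*\A u\quad\text{a.e.\ in }\{x:x-\Gamma_s\subset\Om\}.$$
\end{lem}

\begin{proof}
The minors of order $\dim V$ of $\A(\xi)$ have no common complex zero other than $0$. By the Nullstellensatz and Cramer's rule, there are an integer $d\geq k$ and real matrix polynomials $\mathbb B_\alpha$, homogeneous of degree $d-k$, with
$$\xi^\alpha\,{\rm Id}_V=\mathbb B_\alpha(\xi)\A(\xi)\quad\text{whenever }|\alpha|=d.$$
Let $Q\subset\Gamma\cap B_s$ be an open cube. Choose $\phi\in\C_c^\infty(Q)$ with integral one and with vanishing moments of orders $1,\ldots,d-1$. Then $\dv(y\phi)$ is orthogonal to all polynomials of degree less than $d$. It can therefore be written as $\sum_{|\alpha|=d}\partial^\alpha\phi^\alpha$ with $\phi^\alpha\in\C_c^\infty(Q)$. Setting $H:=\sum_\alpha\mathbb B_\alpha(\partial)\phi^\alpha$, we have in the stated set, for $0<\varrho\leq1$,
$$-\frac{d}{d\varrho}(\phi_\varrho*u)=\varrho^{d-1}\sum_{|\alpha|=d}\phi^\alpha_\varrho*\partial^\alpha u=\varrho^{k-1}H_\varrho*\A u.$$
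Integration in $\varrho$ gives the formula with $K:=\int_0^1\varrho^{k-1}H_\varrho\,d\varrho$. This integral converges in $W^{k-1,1}$, because $\|D^jH_\varrho\|_{L^1}=\varrho^{-j}\|D^jH\|_{L^1}$.
\end{proof}

A tangent measure to a singular strain may be a sum of plane waves in two different directions, so (H3) cannot be expected for every blow-up. As in \cite{R,DPR}, a suitable one is obtained by iteration.

\begin{lem}\label{lem:flat}
For every open set $\Om$, the space $X$ satisfies {\rm (H3)}.
\end{lem}

\begin{proof}
Let $\lambda$ be singular. Fix $x$ such that $W_0:=W_\lambda(x)\neq\{0\}$, $\Tan(\lambda,x)\neq\emptyset$, and both \eqref{eq:tan} and Lemma \ref{lem:bundle}(ii) hold. All components of $Ju$ but the last are singular with respect to $\lambda$. By \eqref{eq:bes}, the space $W_0$ thus lies in the last factor of $W$, which we identify with $F$. Define
$$\Sigma:=\{0\}\cup\{\xi\in\CC^n:W_0\subset\A(\xi)(V+iV)\}.$$
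By complex-ellipticity, $\Sigma$ is the common zero set of the minors of order $\dim V+1$ of the augmented matrices $(\A(\xi)\,|\,P)$, $P\in W_0$. Let $\mathcal P$ be this family of homogeneous polynomials.

\medskip

{\bf Step 1.} We show that $\Sigma$ is a finite, possibly empty, union of complex lines, together with $0$. Fix $P\in W_0\setminus\{0\}$. For $\xi\in\Sigma\setminus\{0\}$, the equation $\A(\xi)a=P$ has a unique solution $a(\xi)\neq0$. It is homogeneous of degree $-k$ and, by Cramer's rule, locally rational without poles. Hence $\xi^{\otimes k}\otimes a(\xi)$ is a regular function on the projective algebraic set defined by $\Sigma$. Such a function is constant on each irreducible component \cite[Theorem I.3.4]{H}. Its value determines the line $\CC\xi$, so each component is a point.

\medskip

{\bf Step 2.} We derive differential equations for the tangent measures. Let $\tau\in\Tan(\lambda,x)$ and $P\in W_0$. By \eqref{eq:bes2}, $P\tau$ is a distributional limit, on every bounded set, of measures $\A v_j$. Each minor of order $\dim V+1$ of $(\A(\xi)\,|\,P)$ has the form $\ell(\xi)P$, where $\ell$ is a polynomial row with $\ell(\xi)\A(\xi)=0$. It follows that
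\begin{equation}\label{eq:ptau}
p(\partial)\tau=0\quad\text{for all }p\in\mathcal P.
\end{equation}

Among the pairs $(\tau,N)$ such that $\tau\in\Tan(\lambda,x)$ is invariant under $N^\perp$, choose one with $\dim N$ minimal. We claim that
\begin{equation}\label{eq:NS}
N\subset\Sigma.
\end{equation}
Suppose not, and consider the finitely many lines in $\Sigma\cap(N+iN)$. If such a line is spanned by a real vector $\nu$, then $N\neq\R\nu$, so some $e\in N\setminus\{0\}$ is orthogonal to $\nu$. Otherwise it is spanned by $b+ic$ with $b,c\in\R^n$ linearly independent. In that case, a positive definite quadratic form for which $b$ and $c$ are orthonormal vanishes on the line.

We thus obtain a homogeneous polynomial $p_0$ without zeros in $\R^n\setminus\{0\}$, and vectors $e_1,\ldots,e_s\in N\setminus\{0\}$ with $s\geq1$, such that $p_0(\xi)\prod_i(e_i\cdot\xi)$ vanishes on $\Sigma\cap(N+iN)$. This set is the common zero set of $\mathcal P$ and of the linear forms $e\cdot\xi$, $e\in N^\perp$. All of these annihilate $\tau$, by \eqref{eq:ptau} and by invariance. After replacing $p_0$ by a power and repeating the vectors $e_i$, the Nullstellensatz gives
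$$p_0(\partial)\,\partial_{e_1}\cdots\partial_{e_s}\tau=0.$$
By elliptic regularity, $\partial_{e_1}\cdots\partial_{e_s}\tau$ is smooth. Writing $\Delta_e$ for the finite difference of step $e$, we infer that
\begin{equation}\label{eq:diff}
\Delta_{t_1e_1}\cdots\Delta_{t_se_s}\tau\in\C^\infty(\R^n)\quad\text{for all }t_1,\ldots,t_s\in\R.
\end{equation}

\medskip

{\bf Step 3.} We reach a contradiction. Let $\mathcal I$ be the class of nonnegative Radon measures that are invariant under some line of $N$. It contains $\LL^n$ and is stable under translations.

Assume that $\tau$ is singular with respect to every element of $\mathcal I$. Then so is every finite linear combination of translates of $\tau$, and the measures in \eqref{eq:diff} must vanish. Hence $\Delta_{t_2e_2}\cdots\Delta_{t_se_s}\tau$ is invariant under $\R e_1$. Its total variation belongs to $\mathcal I$, so it vanishes as well. Repeating the argument leads to $\tau=0$, which is impossible.

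There is therefore $\sigma\in\mathcal I$ such that $d\sigma/d\tau>0$ on a set of positive $\tau$-measure. In that set, choose $y\in\supp\tau$ at which the differentiation property \eqref{eq:bes} holds for $\sigma$ and $\tau$, and at which some $\tilde\tau\in\Tan(\tau,y)$ exists. By \eqref{eq:bes2}, $\tilde\tau$ is also a tangent measure of $\sigma$. It is then invariant both under $N^\perp$ and under a line of $N$. Since $\tilde\tau\in\Tan(\lambda,x)$ by \eqref{eq:tan}, this contradicts the minimality of $\dim N$ and proves \eqref{eq:NS}.

\medskip

{\bf Step 4.} We check that $(P,N)$ is a wave pair for each $P\in W_0$. By Step 1 and \eqref{eq:NS}, $\dim N\leq1$. Let $h$ be smooth and invariant under $N^\perp$.

If $N=\R\nu$ with $\nu\neq0$, then $P=\A(\nu)a$ for some $a\in V$. Writing $h(y)=\gamma^{(k)}(y\cdot\nu)$, we see that $v(y):=a\gamma(y\cdot\nu)$ solves $\A v=Ph$. If $N=\{0\}$, then $h$ is constant. Since $P\tau$ is a limit of measures $\A v_j$, the vector $P$ lies in the sum of the ranges of the $A_\alpha$, and $\A v=Ph$ has a polynomial solution. In both cases, multiplying $v$ by a cut-off function equal to $1$ on $B$ gives elements $J_rv$ of the rescaled spaces with $|J_rv-Ph|(B)=O(r)$.
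\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:BVA}
Let $\A$ be a complex-elliptic operator of order $k\geq1$, and let $\Om$ be either $\R^n$ or a bounded open set with Lipschitz boundary. Then $BV^\A(\Om)$ has the metric approximation property, for every choice of the norm on $W$. In particular, so do $BV(\Om)$, $BD(\Om)$, and the space of functions in $W^{k-1,1}(\Om)$ whose derivatives of order $k$ are finite measures.
\end{thm}

\begin{proof}
By Theorem \ref{thm:abs} and Lemma \ref{lem:flat}, only (H1) and (H2) remain to be verified.

\medskip

{\bf Step 1.} We start with (H2). Choose $s>0$ such that all $\psi\in\Psi$ are supported in $B_{1-3s}$, and take $\phi$ and $K$ from Lemma \ref{lem:smith} with $\Gamma=\R^n$. Let $\kappa$ be a kernel supported in $B_t$, with $t<s$. Given $\mu=J_rv\in X^{x,r}$, set
$$w:=(K-\kappa*K)*(\A v\res B).$$
In $B_{1-2s}$ we have $w=v-\kappa*v-(\phi-\kappa*\phi)*v$, and hence
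$$J_rw=\mu-\kappa*\mu-(\phi-\kappa*\phi)*\mu.$$
In particular, $L\mu:=J_r(\psi w)$ belongs to $X^{x,r}$ and depends linearly on $\mu$. The difference $J_r(\psi w)-\psi J_rw$ involves only derivatives of $w$ of order at most $k-1$. Since $r\leq1$, we get
$$\|L\mu-\psi(\mu-\kappa*\mu)\|\leq c\big(\|K-\kappa*K\|_{W^{k-1,1}}+\|\phi-\kappa*\phi\|_{L^1}\big)|\mu|(B),$$
where $c$ depends only on $\Psi$, $\A$ and the norms. By continuity of translations in $L^1$, the bracket tends to zero with $t$, uniformly in $\kappa$. This is (H2).

\medskip

{\bf Step 2.} We turn to (H1), at first without the finite rank requirement.

\medskip

{\bf Step 2a.} Let $\Om=\R^n$. Take $\theta\in\C_c^\infty(\R^n;[0,1])$ equal to $1$ on $B$, and a kernel $\rho$. Put
$$R_q\mu:=\theta(\cdot/q)\,(\rho_{1/q}*\mu),\qquad M_q'u:=\theta(\cdot/q)\,(\rho_{1/q}*u).$$
Then $\|R_q\|\leq1$, and $R_qh\to h$ in $L^1$ for every integrable $h$. By the Leibniz rule, $\|JM_q'u-R_qJu\|\leq c\|u\|/q$.

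\medskip

{\bf Step 2b.} Let $\Om$ be bounded and Lipschitz. A Lipschitz graph is transversal to a whole open cone of directions (see for instance the proof of \cite[Lemma 3.1]{B}). We can thus cover $\overline\Om$ by finitely many bounded open sets $O_i$, and find open convex cones $\Gamma^i$ and $s>0$, such that
$$x-\Gamma^i_s\subset\Om\quad\text{for all }x\in\Om\cap O_i.$$
Take nonnegative $\theta_i\in\C_c^\infty(O_i)$ with $\sum_i\theta_i=1$ on $\overline\Om$, and kernels $\rho^{i,q}$ supported in $\Gamma^i\cap B_{s/q}$. Define, in $\Om$,
$$R_q\mu:=\sum_i\theta_i(\rho^{i,q}*\mu),\qquad M_q'u:=\sum_i\theta_i(\rho^{i,q}*u).$$
Again $R_qh\to h$ for $h\in L^1(\Om;W)$. Moreover,
$$\|R_q\|\leq\sup_{z\in\Om}\sum_i\int\theta_i(z+y)\rho^{i,q}(y)\,dy\leq1+\frac cq.$$

In $\Om\cap O_i$, the operator $J$ commutes with convolution by $\rho^{i,q}$. The commutators $[J,\theta_i]$ are differential operators of order at most $k-1$, and their sum vanishes in $\Om$. Therefore
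$$JM_q'u-R_qJu=\sum_i[J,\theta_i](\rho^{i,q}*u-u).$$
Let $\phi^i$ and $K^i$ be given by Lemma \ref{lem:smith} for $\Gamma^i$. For large $q$, in the intersection of $\Om$ with a neighborhood of $\supp\theta_i$, we have
$$\rho^{i,q}*u-u=(\rho^{i,q}*\phi^i-\phi^i)*u+(\rho^{i,q}*K^i-K^i)*\A u.$$
Both brackets on the right tend to zero in $W^{k-1,1}(\R^n)$. Hence $\|JM_q'u-R_qJu\|\to0$, uniformly for $\|u\|\leq1$.

\medskip

{\bf Step 3.} We pass to finite rank. In both cases, for fixed $q$, the formula defining $M_q'$ gives a bounded map from $BV^\A(\Om)$ to $H_0^{k+1}(B_R;V)$ for some $R$. The inclusion of this space in $H_0^k(B_R;V)$ is a compact operator between Hilbert spaces, and so it is a norm limit of finite rank operators. Extension by zero followed by restriction to $\Om$ maps $H_0^k(B_R;V)$ boundedly into $BV^\A(\Om)$. Thus $M_q'$ is within $1/q$ of a finite rank operator on $BV^\A(\Om)$. Transporting the latter by the isometry $J$ yields $M_q$, and (H1) holds.
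\end{proof}

\begin{rem}
The operators of Step 3 take values in the closure of the restrictions to $\Om$ of test functions on $\R^n$. In Step 1, $\psi w-\psi v$ is a test function. The proofs of Lemma \ref{lem:flat} and Theorem \ref{thm:BVA} therefore apply to every closed subspace of $BV^\A(\Om)$ that contains these restrictions and is stable under multiplication by $\C_c^\infty(\Om)$. For instance, $SBV(\Om)$ and $SBD(\Om)$ have the metric approximation property.
\end{rem}

\begin{rem}
If $\A(\xi)$ is only assumed injective for real $\xi\neq0$, the real points of $\Sigma$ may form a curved cone, and the proof of Lemma \ref{lem:flat} breaks down. We do not know whether $BV^\A(\R^n)$ has the metric approximation property for all such operators.
\end{rem}

\section{Normal currents}\label{sec:N}

Theorem \ref{thm:abs} also covers spaces without an elliptic structure, in which the subspace $N$ can have any dimension. Let $\mathbf N_m(\R^n)$ be the Banach space of $m$-currents $T$ in $\R^n$ for which the norm $\mathbf M(T)+\mathbf M(\partial T)$ is finite, where $\mathbf M$ denotes the mass. No condition is imposed on the support. For $m=1$, these are the finite vector measures whose divergence is a finite measure.

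\begin{thm}\label{thm:N}
For $1\leq m\leq n$, the space $\mathbf N_m(\R^n)$ has the metric approximation property.
\end{thm}

\begin{proof}
Identify $m$-currents with forms of degree $\ell=n-m$ having distributional coefficients. For a suitable norm on $W=\Lambda^\ell\R^n\times\Lambda^{\ell+1}\R^n$, the space $\mathbf N_m(\R^n)$ is isometric to
$$X:=\{(\alpha,\beta)\in\M(\R^n;W):d\alpha=\beta\}.$$
The rescaled space $X^{x,r}$ is defined by the equation $d\alpha=r\beta$, which implies $d\beta=0$. With $J\alpha:=(\alpha,d\alpha)$ and $k=1$, Steps 2a and 3 of the proof of Theorem \ref{thm:BVA} apply unchanged and give (H1).

\medskip

{\bf Step 1.} We prove (H2). Let all $\psi\in\Psi$ be supported in $B_{1-3s}$, and let $\phi$ be a kernel supported in $B_s$. The vector field $K:=\int_0^1(y\phi)_\varrho\,d\varrho$ is integrable, is supported in $B_s$, and satisfies $\dv K=\delta_0-\phi$. For a kernel $\kappa$ supported in $B_t$, $t<s$, and a form $\gamma$, set
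$$I\gamma:=\sum_{i=1}^n(K_i-\kappa*K_i)*\iota_i\gamma,$$
where $\iota_i$ is the contraction with the $i$-th coordinate vector. The identity $d\iota_i+\iota_id=\partial_i$ gives
\begin{equation}\label{eq:homotopy}
dI\gamma+Id\gamma=\gamma-\kappa*\gamma-(\phi-\kappa*\phi)*\gamma.
\end{equation}
For $\mu=(\alpha,\beta)\in X^{x,r}$, define
$$L\mu:=\big(d(\psi I\alpha)+r\psi I\beta,\ d(\psi I\beta)\big).$$
The differential of the first component is $r$ times the second. By \eqref{eq:homotopy},
$$L\mu-\psi(\mu-\kappa*\mu)=(d\psi\wedge I\alpha,\ d\psi\wedge I\beta)-\psi\big((\phi-\kappa*\phi)*\mu\big).$$
Hence $L\mu\in X^{x,r}$. The right hand side has norm at most
$$c\big(\|K-\kappa*K\|_{L^1}+\|\phi-\kappa*\phi\|_{L^1}\big)|\mu|(B),$$
with $c$ independent of $\psi\in\Psi$, $\kappa$, $x$ and $r$. Taking $t$ small proves (H2).

\medskip

{\bf Step 2.} We prove (H3). Let $x$ be a point at which Lemma \ref{lem:bundle}(ii) holds and some $\tau\in\Tan(\lambda,x)$ exists. Identifying vectors with covectors, set
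$$N:=\{\xi\in\R^n:\ \xi\wedge a=0\text{ and }\xi\wedge b=0\text{ for all }(a,b)\in W_\lambda(x)\}.$$
Let $P=(a,b)\in W_\lambda(x)$. By \eqref{eq:bes2}, $P\tau$ is a local weak* limit of pairs $(\alpha_j,\beta_j)$ with $d\alpha_j=r_j\beta_j$ and $d\beta_j=0$. Thus $a\tau$ and $b\tau$ are closed. This means that $\int\nabla\varphi\,d\tau\in N$ for every test function $\varphi$, so $\tau$ is invariant under $N^\perp$.

Finally, let $h$ be smooth and invariant under $N^\perp$. Its gradient takes values in $N$, so the forms $ha$ and $hb$ are closed. Write $hb=d\gamma$ with $\gamma$ smooth, and take $\theta\in\C_c^\infty(\R^n)$ equal to $1$ on $B$. With $\alpha:=\theta(ha+r\gamma)$, the pair $(\alpha,r^{-1}d\alpha)$ belongs to $X^{x,r}$, and in $B$ it equals $Ph+(r\gamma,0)$. Hence $(P,N)$ is a wave pair, and Theorem \ref{thm:abs} applies.
\end{proof}

\end{document}
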